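\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp Lasry--Lions theorem on manifolds]{The sharp Lasry--Lions theorem on Riemannian manifolds of bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal range of parameters and the optimal constants for regularization by sup-inf convolutions on complete Riemannian manifolds, of finite or infinite dimension, with sectional curvature $-a^2\le K\le b^2$. Nothing is assumed about the injectivity or convexity radii. If $f_\lambda$ is $L$-Lipschitz, then $(f_\lambda)^\mu$ is globally $C^{1,1}$ for
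$$
0<\mu<\mu_*=\frac1{bL}\arctan\Big(\frac ba\tanh(aL\lambda)\Big),
$$
and its Hessian lies between $-aL\coth(aL\mu)$ and $bL\cot(bL(\mu_*-\mu))$. This applies to all bounded functions and to all uniformly continuous functions, and it strengthens a theorem of Azagra and Ferrera. For all $a,b\geq 0$, and in every dimension greater than one, neither the threshold nor the two bounds can be improved.

We also show that a complete finite dimensional manifold admits the whole Euclidean range $0<\mu<\lambda$ if and only if its squared distance satisfies Loeper's maximum principle, and that the Euclidean constants are then valid as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent Given real functions $f,g$ on a Riemannian manifold $M$ and numbers $\lambda,\mu>0$, we write
$$
f_\lambda(x)=\inf_{y\in M}\Big\{f(y)+\frac{d(x,y)^2}{2\lambda}\Big\},\qquad
g^\mu(x)=\sup_{z\in M}\Big\{g(z)-\frac{d(x,z)^2}{2\mu}\Big\}.
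$$
When $M$ is a Hilbert space and $f$ is bounded and uniformly continuous, the theorem of Lasry and Lions \cite{LL} (see also \cite{AA,Bernard2}) says that $(f_\lambda)^\mu$ is of class $C^{1,1}$ whenever $0<\mu<\lambda$, that
\begin{equation}\label{euclid}
-\frac1\mu\le D^2(f_\lambda)^\mu\le\frac1{\lambda-\mu},
\end{equation}
and that $(f_\lambda)^\mu\to f$ uniformly as $\lambda\to0$. The construction is given by a formula and respects order, infima and symmetries, so one would like to use it on curved spaces too.

Bernard \cite{Bernard} did so on compact manifolds, for general Lax--Oleinik semigroups. Local versions on noncompact manifolds are in \cite{FFR,CCF}, and a Lorentzian one is in \cite{Metsch}. These results ask that $\mu$ be sufficiently small. The closest predecessor of the present paper is the global theorem of Azagra and Ferrera \cite[Theorem 1.1]{AF}. They assume that $M$, possibly of infinite dimension, has bounded sectional curvature and positive injectivity and convexity radii, and that $f$ is bounded and uniformly continuous. For $q>1$, small $\lambda$ and $\mu\le\lambda/2q$, they prove that $(f_\lambda)^\mu\in C^{1,1}(M)$, and that its gradient has Lipschitz constant at most $q/\mu$ in finite dimensions and $6q/\mu$ in infinite dimensions.

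We remove the assumptions on the two radii and the boundedness of $f$, we remove the factor $6$, and we replace the range and the constants by the optimal ones. All our manifolds are smooth, connected, without boundary and modelled on a Hilbert space. \emph{Complete} means geodesically complete, which is the case if $M$ is complete as a metric space or has positive injectivity radius. The expressions $\alpha\coth(\alpha t)$ and $\alpha\cot(\alpha t)$ stand for $1/t$ when $\alpha=0$, and similar formulas are likewise extended by continuity. For $a,b\ge0$ and $L,\lambda>0$ put
\begin{equation}\label{mustar}
\mu_*=\frac1{bL}\arctan\Big(\frac ba\tanh(aL\lambda)\Big),
\quad\text{so that}\quad bL\cot(bL\mu_*)=aL\coth(aL\lambda).
\end{equation}
Since $\tanh t$ and $\arctan t$ lie between $t-t^3/3$ and $t$ for $t\geq0$, we have
\begin{equation}\label{near}
\lambda-\tfrac13(a^2+b^2)L^2\lambda^3\le\mu_*\le\lambda .
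\end{equation}
Hessian bounds and the class $C^{1,1}$ are explained in Definition \ref{def} below. Our main result is as follows.

\begin{theorem}\label{main}
Let $M$ be a complete Riemannian manifold, of finite or infinite dimension, whose sectional curvature satisfies $-a^2\le K\le b^2$, with $a,b\ge0$. Let $f:M\to\R$ and $\lambda>0$ be such that $f_\lambda$ is real valued and $L$-Lipschitz. Then, for every $\mu\in(0,\mu_*)$, the function $(f_\lambda)^\mu$ is $L$-Lipschitz and of class $C^{1,1}(M)$, and
\begin{equation}\label{bounds}
-aL\coth(aL\mu)\le D^2(f_\lambda)^\mu\le bL\cot\big(bL(\mu_*-\mu)\big).
\end{equation}
Moreover,
$$
\Lip\big(\nabla(f_\lambda)^\mu\big)\le\max\big\{aL\coth(aL\mu),\ bL\cot(bL(\mu_*-\mu))\big\}.
$$
The hypothesis on $f_\lambda$ holds for every $\lambda>0$, with $L=\ell+\sqrt{2\omega/\lambda}$, if
\begin{equation}\label{coarse}
|f(x)-f(y)|\le\omega+\ell\,d(x,y)\qquad\text{for all }x,y\in M.
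\end{equation}
\end{theorem}

Thus one may take $L=\Lip(f)$ for Lipschitz functions and $L=\sqrt{2(\sup f-\inf f)/\lambda}$ for bounded ones. For $a=b=0$ we get $\mu_*=\lambda$, and \eqref{bounds} becomes \eqref{euclid}. Some restriction on the growth of $f$ is needed, by \cite[Example 8.1]{AF}.

\begin{corollary}\label{cor}
Let $M$ be complete with bounded sectional curvature, let $f:M\to\R$ be uniformly continuous, and let $q>1$ and $0<\theta<1$. There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$ and $0<\mu\le\theta\lambda$, we have $(f_\lambda)^\mu\in C^{1,1}(M)$,
$$
-\frac q\mu\le D^2(f_\lambda)^\mu\le\frac q{\lambda-\mu},\qquad
\Lip\big(\nabla(f_\lambda)^\mu\big)\le q\max\Big\{\frac1\mu,\frac1{\lambda-\mu}\Big\}.
$$
These functions converge to $f$ uniformly on $M$ as $\lambda\to0$. If $f$ is Lipschitz, then $\Lip((f_\lambda)^\mu)\le\Lip(f)$ and $\Lip((f_\lambda)^\mu)\to\Lip(f)$.
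\end{corollary}

The case $\theta=1/2$ already contains the theorem of \cite{AF}; see the end of Section \ref{sec:proof}. The corollary is false for $\theta=1$, even with $\mu<\lambda$, on the hyperbolic plane (Example \ref{hyp}). In fact no part of Theorem \ref{main} can be sharpened, whether one considers Lipschitz functions or bounded ones.

\begin{theorem}\label{sharp}
Fix $a,b\ge0$, $L,\lambda,\mu>0$, and a dimension, at least $2$ and possibly infinite. Consider all pairs $(M,f)$ in which $M$ is a complete manifold of that dimension, with $-a^2\le K\le b^2$ and positive injectivity and convexity radii, and $f:M\to[0,\lambda L^2/2]$ is $L$-Lipschitz.
\begin{enumerate}
\item If $\mu>\mu_*$, there is a pair for which $(f_\lambda)^\mu$ fails to be differentiable at some point.
\item If $\mu=\mu_*$, no finite upper bound for $D^2(f_\lambda)^\mu$ holds for all pairs.
\item If $\mu<\mu_*$, both constants in \eqref{bounds} are the best ones that hold for all pairs.
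\end{enumerate}
\end{theorem}

As $\mu_*\to0$ when $a\to\infty$ or $b\to\infty$, both curvature bounds are needed to get a uniform range of parameters. An individual manifold may of course do better than $\mu_*$. In finite dimensions we can say exactly which ones behave like a Hilbert space. Let
$$
\Omega_z=\{V\in T_zM:\ d(z,\exp_zV)=|V|\}.
$$

\begin{theorem}\label{whole}
For a complete finite dimensional Riemannian manifold $M$, the following statements are equivalent:
\begin{enumerate}
\item $(f_\lambda)^\mu$ is everywhere differentiable whenever $f$ is bounded and Lipschitz and $0<\mu<\lambda$.
\item $(f_\lambda)^\mu$ is of class $C^{1,1}(M)$ and satisfies \eqref{euclid} whenever $f_\lambda$ is real valued and Lipschitz and $0<\mu<\lambda$.
\item For all $z,z'\in M$, the set $\Omega_z$ is convex and the function $V\mapsto d(z',\exp_zV)^2-|V|^2$ is quasiconcave on it.
\end{enumerate}
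\end{theorem}

Condition (3) is Loeper's maximum principle \cite{Loeper}, from the regularity theory of optimal transport. It implies the weak Ma--Trudinger--Wang (MTW) condition. For compact manifolds the converse was proved in \cite{FRV} assuming convex injectivity domains, and without that assumption in the recent preprint \cite{OAI}. That preprint also obtains (1) for compact manifolds satisfying weak MTW, with $C^{1,1}$ bounds that depend on the manifold. Granting it, the compact manifolds in Theorem \ref{whole} are precisely the weak MTW ones. Our proofs do not use these results. What Theorem \ref{whole} adds is the necessity of (3), the noncompact case and the constants \eqref{euclid}.

We now make the regularity statements precise. Our notion of Lipschitz gradient is that of \cite[Definition 1.2]{AF}, which is stated for short geodesics and extends to all of them by subdivision.

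\begin{definition}\label{def}
Let $u:M\to\R$ be locally Lipschitz and $C\in\R$. We write $D^2u\le C$ if $s\mapsto u(\sigma(s))-\frac C2|\dot\sigma|^2s^2$ is concave for every geodesic $\sigma$, and $D^2u\ge C$ if $D^2(-u)\le-C$. We write $u\in C^{1,1}(M)$ and $\Lip(\nabla u)\le C$ if $u$ is $C^1$ and
$$
|\nabla u(y)-P_\gamma\nabla u(x)|\le C\operatorname{length}(\gamma)
$$
for every geodesic $\gamma$ from $x$ to $y$, where $P_\gamma$ is parallel transport along $\gamma$.
\end{definition}

\begin{theorem}\label{C11}
Let $M$ be any Riemannian manifold, $u:M\to\R$ locally Lipschitz, and $C\ge0$. Then $-C\le D^2u\le C$ if and only if $u\in C^{1,1}(M)$ and $\Lip(\nabla u)\le C$.
\end{theorem}

In finite dimensions this is part of \cite[Theorem 1.5]{AF}, where it is derived from an Alexandrov type theorem. In infinite dimensions \cite[Proposition 5.2]{AF} loses a factor $6$.

The heart of Theorem \ref{main} is Proposition \ref{riccati}. It says that upper Hessian bounds for $g^t$ evolve according to the equation $H'=H^2+b^2L^2$. For smooth solutions of the Hamilton--Jacobi equation this is the classical Riccati comparison, but here smoothness is what we have to prove. As in \cite{AF}, the underlying principle is that a partial supremum of a jointly concave function is concave. We apply it to the action of paths, instead of the distance between their endpoints. For this reason cut points play no role, and minimizing geodesics need not exist.

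Section \ref{sec:basic} collects metric facts about the convolutions, and Section \ref{sec:ruled} constructs the families of paths that we need. Theorem \ref{C11} is proved in Section \ref{sec:C11}, Theorem \ref{main} and its corollary in Section \ref{sec:proof}, and Theorem \ref{whole} in Section \ref{sec:whole}. Section \ref{sec:examples} contains the examples that prove Theorem \ref{sharp}.

We refer to \cite{CE} for standard Riemannian geometry and to \cite{Lang} for its infinite dimensional version. Paths are piecewise smooth, and $E(c)=\frac12\int|\dot c|^2$ denotes energy. The sign of the curvature tensor is such that $\langle R(X,Y)Y,X\rangle=K\,|X\wedge Y|^2$.

\section{Basic facts about inf and sup convolutions}\label{sec:basic}

This section uses only that $d$ is a length metric, and its content is essentially well known (compare \cite[Section 3]{AGS}). Since $g^\mu=-(-g)_\mu$, each statement has a version for sup convolutions. The identity
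\begin{equation}\label{triangle}
\inf_{p\in M}\Big\{\frac{d(x,p)^2}{s}+\frac{d(p,y)^2}{t}\Big\}=\frac{d(x,y)^2}{s+t}
\end{equation}
gives the semigroup law $(g^s)^t=g^{s+t}$. From the definitions,
\begin{equation}\label{order}
f_\lambda\le(f_\lambda)^\mu\le f\quad(0<\mu\le\lambda),\qquad \big((f_\lambda)^\lambda\big)_\lambda=f_\lambda .
\end{equation}
Also, $f_\lambda(c(0))\le f(c(\lambda))+E(c)$ for every path $c:[0,\lambda]\to M$. Call $y$ an \emph{$\eps$-minimizer} for $x$ if $f(y)+d(x,y)^2/2\lambda\le f_\lambda(x)+\eps$.

\begin{lemma}\label{basic}
Let $f:M\to\R$ and $\lambda>0$.
\begin{enumerate}
\item If $f$ satisfies \eqref{coarse}, then $f_\lambda\ge f-\omega-\lambda\ell^2/2$, and $f_\lambda$ is Lipschitz with constant $\ell+\sqrt{2\omega/\lambda}$. In particular inf and sup convolutions do not increase Lipschitz constants.
\item If $f_\lambda$ is $L$-Lipschitz, every $\eps$-minimizer $y$ for $x$ satisfies $d(x,y)\le\lambda L+\sqrt{2\lambda\eps}$. Hence, for all $L'>L$ and $\eps>0$, there is a path $c:[0,\lambda]\to M$ with
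$$
c(0)=x,\qquad|\dot c|\le L',\qquad f(c(\lambda))+E(c)\le f_\lambda(x)+\eps .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be an $\eps$-minimizer for $x$, and put $\rho=d(x,y)$. For $0\le s\le\rho$ and $\delta>0$ there is a point $p$ with $d(x,p)\le s$ and $d(p,y)\le\rho-s+\delta$. In the inequalities below we use this point and let $\delta\to0$.

(1) The lower bound follows from $t^2/2\lambda-\ell t\ge-\lambda\ell^2/2$. If $\rho>\lambda\ell$, take $s=\lambda\ell$ and use $p$ as a competitor for $f_\lambda(x)$. This gives
$$
\frac{\rho^2}{2\lambda}\le\eps+\omega+\ell(\rho-\lambda\ell)+\frac{\lambda\ell^2}2 .
$$
So in all cases $\rho\le\lambda\ell+\sqrt{2\lambda(\omega+\eps)}$. Now use $y$ as a competitor at another point $x'$ and let $\eps\to0$. We obtain
$$
f_\lambda(x')-f_\lambda(x)\le\big(\ell+\sqrt{2\omega/\lambda}\big)d(x,x')+\frac{d(x,x')^2}{2\lambda}.
$$
Subdividing paths removes the quadratic term.

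(2) Estimating $f_\lambda(p)$ from both sides, we have
$$
f_\lambda(x)-Ls\le f(y)+\frac{(\rho-s)^2}{2\lambda}\le f_\lambda(x)+\eps-\frac{2\rho s-s^2}{2\lambda}.
$$
If $\rho>\lambda L$, the choice $s=\rho-\lambda L$ gives $s^2\le2\lambda\eps$. For $c$, take a broken geodesic of constant speed and almost minimal length from $x$ to an $\eps'$-minimizer, with $\eps'$ small.
\end{proof}

\section{A lemma on ruled surfaces}\label{sec:ruled}

In this section $M$ is complete, $-a^2\le K\le b^2$, and $K_0=\max\{a^2,b^2\}$. Suppose that $c(s,t)$ is a two-parameter map whose $s$-curves are geodesics. Put $S=\partial_sc$ and $J=\partial_tc$, and write $J'=D_sJ=D_tS$. Then $J$ is a Jacobi field along each $s$-curve, so that
\begin{equation}\label{second}
|J'|^2-b^2|S|^2|J|^2\le\partial_s^2\,\tfrac12|J|^2\le|J'|^2+a^2|S|^2|J|^2 .
\end{equation}
The $t$-curves need not be geodesics for this. Note also that the self-adjoint operator $R(\cdot,S)S$ has norm at most $K_0|S|^2$.

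The next lemma replaces the hypotheses on the injectivity and convexity radii. The geodesics that it produces are not claimed to be minimizing.

\begin{lemma}\label{ruled}
Given $0<L'<L''$, there are $r_0,h_0>0$, depending only on $K_0,L',L''$, with the following property. Let $\sigma:[0,1]\to M$ be a geodesic of length at most $r_0/2$, let $0<h\le h_0$, and let $c_0,c_1:[0,h]\to M$ be paths of speed at most $L'$ with $c_i(0)=\sigma(i)$. Then there is a continuous, piecewise smooth vector field $V$ along $c_0$ such that $c(s,t)=\exp_{c_0(t)}(sV(t))$ satisfies
$$
c(s,0)=\sigma(s),\qquad c(1,t)=c_1(t),\qquad|\partial_tc|\le L''\quad\text{on }[0,1]\times[0,h].
$$
\end{lemma}

\begin{proof}
Choose $r_0$ with $K_0r_0^2\le1$ and $L'\le(1-K_0r_0^2/8)L''$, and put $h_0=r_0/(12L'')$.

Consider a geodesic $[0,1]\to M$ of length at most $r_0$. In a parallel frame the Jacobi equation reads $J''=-\mathcal RJ$, with $\|\mathcal R\|\le K_0r_0^2$. It is equivalent to
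$$
J(s)=(1-s)J(0)+sJ(1)+\int_0^1k(s,\tau)\mathcal R(\tau)J(\tau)\,d\tau,
$$
where $k(s,\tau)=\min\{s,\tau\}(1-\max\{s,\tau\})$. As $\int_0^1k(s,\tau)\,d\tau\le1/8$, there is exactly one Jacobi field with given values $J(0),J(1)$, and it satisfies
\begin{equation}\label{bvp}
\max|J|\le\frac{\max\{|J(0)|,|J(1)|\}}{1-K_0r_0^2/8},\qquad|J'(0)|\le3\max|J|.
\end{equation}
The differential of $\Phi:TM\to M\times M$, $\Phi(p,v)=(p,\exp_pv)$, is the map $(J(0),J'(0))\mapsto(J(0),J(1))$. Therefore $\Phi$ is a local diffeomorphism on $\{|v|<r_0\}$.

Lift the path $(c_0,c_1)$ through $\Phi$, starting at $\dot\sigma(0)$, on the largest interval on which a lift $V$ with $|V|<r_0$ exists. The Jacobi field $J=\partial_tc(\cdot,t)$ has boundary values $\dot c_0(t),\dot c_1(t)$, and $J'(0)=D_tV$. By \eqref{bvp}, $|\partial_tc|\le L''$ and $|D_tV|\le3L''$. Hence $|V|\le3r_0/4$, and, in a parallel frame along $c_0$, $V$ is a Lipschitz curve in a Hilbert space. It thus has a limit at the right end of the interval. By completeness $\Phi$ is defined at this limit, and it is a local diffeomorphism there. So the lift exists on all of $[0,h]$.
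\end{proof}

\section{Hessian bounds and Lipschitz gradients}\label{sec:C11}

Here we prove Theorem \ref{C11}. If $\Lip(\nabla u)\le C$, then $(u\circ\sigma)'$ is $C|\dot\sigma|^2$-Lipschitz for each geodesic $\sigma$, which gives one implication. For the other, assume that $-C\le D^2u\le C$. The argument is a polarization of second differences.

\medskip\noindent{\bf I.} Let $\gamma:[0,l]\to M$ be a geodesic, $W$ a parallel field along it, and $F(t,s)=\exp_{\gamma(t)}(sW(t))$ for small $s$. Compare the maps
$$
(\tau,s)\mapsto F(t+\tau,s)\qquad\text{and}\qquad(\tau,s)\mapsto\exp_{\gamma(t)}\big(\tau\dot\gamma(t)+sW(t)\big).
$$
At the origin they have the same value and first derivatives. Their second covariant derivatives all vanish there; for the first map this is because $D_t\dot\gamma=0$, $D_tW=0$ and $D_s\partial_sF=0$. Both maps are smooth in $(t,\tau,s)$, and $u$ is locally Lipschitz. Taylor's formula in finitely many charts therefore gives
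\begin{equation}\label{jet}
u(F(t+\tau,s))=u\big(\exp_{\gamma(t)}(\tau\dot\gamma(t)+sW(t))\big)+O(|\tau|^3+|s|^3),
\end{equation}
uniformly for $t\in[0,l]$.

\medskip\noindent{\bf II.} We show that $u$ is differentiable. Its restriction to each geodesic is $C^{1,1}$. So, for $x\in M$, the derivative $A(v)=\frac d{ds}u(\exp_xsv)|_{s=0}$ exists, is homogeneous in $v$, is bounded on the unit ball, and satisfies
$$
|u(\exp_xv)-u(x)-A(v)|\le\tfrac C2|v|^2
$$
for small $v$. Take $\gamma(t)=\exp_x(tv)$ and $W(0)=w$. As $F(t,\cdot)$ is a geodesic,
$$
u(F(t,t))+u(F(t,-t))-2u(F(t,0))=O(t^2).
$$
By \eqref{jet} at the point $x$, this implies $A(v+w)+A(v-w)=2A(v)$. Thus $A$ is a bounded linear form, and it is the Fr\'echet derivative of $u$ at $x$.

\medskip\noindent{\bf III.} Now let $|\dot\gamma|=|W|=1$, $\eps=l/2N$ with $N$ a large integer, and $\Delta(t)=u(F(t,\eps))-u(F(t,-\eps))$. For $\eps\le t\le l-\eps$,
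\begin{align*}
\Delta(t+\eps)-\Delta(t-\eps)={}&\big[u(F(t+\eps,\eps))+u(F(t-\eps,-\eps))-2u(\gamma(t))\big]\\
&-\big[u(F(t+\eps,-\eps))+u(F(t-\eps,\eps))-2u(\gamma(t))\big].
\end{align*}
By \eqref{jet}, the two brackets are, up to $O(\eps^3)$, second differences of $u$ along the geodesics through $\gamma(t)$ with velocities $\dot\gamma\pm W$. Hence
$$
\Delta(t+\eps)-\Delta(t-\eps)\le C\eps^2\big(|\dot\gamma+W|^2+|\dot\gamma-W|^2\big)+O(\eps^3)=4C\eps^2+O(\eps^3).
$$
Summing over $t=\eps,3\eps,\dots,l-\eps$, we get $\Delta(l)-\Delta(0)\le2Cl\eps+O(\eps^2)$. Divide by $2\eps$ and let $N\to\infty$ to obtain
$$
\langle\nabla u(\gamma(l)),W(l)\rangle-\langle\nabla u(\gamma(0)),W(0)\rangle\le Cl .
$$
Since $W$ is an arbitrary unit parallel field, this is the inequality in Definition \ref{def}. Applied to the geodesics issuing from a point, it also shows that $\nabla u$ is continuous at that point. \qed

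\section{Proof of Theorem \ref{main}}\label{sec:proof}

Throughout this section $M$ is complete and $-a^2\le K\le b^2$. We use the following classical fact: a continuous function $\varphi$ on an open interval is concave if, at every $t$,
$$
\limsup_{s\to0}\frac{\varphi(t+s)+\varphi(t-s)-2\varphi(t)}{s^2}\le0 .
$$

In finite dimensions our first proposition follows from the semiconcavity of the squared distance \cite{CMS}, and related estimates for Moreau envelopes of convex functions appear in \cite{CB,MRP}. We give a proof that does not need minimizing geodesics.

\begin{proposition}\label{concave}
If $f_\lambda$ is $L$-Lipschitz, then $D^2f_\lambda\le aL\coth(aL\lambda)$.
\end{proposition}

\begin{proof}
Fix $x\in M$, a unit vector $e\in T_xM$, $L'>L$ and $\eps>0$, and let $c$ be given by Lemma \ref{basic}(2). Let $W$ be the parallel field along $c$ with $W(0)=e$, and put
$$
\alpha=aL',\qquad\phi(t)=\frac{\sinh(\alpha(\lambda-t))}{\sinh(\alpha\lambda)},\qquad c_s(t)=\exp_{c(t)}\big(s\phi(t)W(t)\big).
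$$
The path $c_s$ goes from $\exp_x(se)$ to $c(\lambda)$. For fixed $t$, the Jacobi field $J(s)=\partial_tc_s(t)$ has $|J(0)|\le L'$ and $|J'(0)|=|\phi'(t)|$, and its geodesic has speed $\phi(t)\le1$. By the Jacobi equation and Gronwall's inequality, $|J(s)|\le L'+O(|s|)$ and $|J'(s)|\le|\phi'|+O(|s|)$ for $|s|\le1$. The implied constants depend only on $K_0$, $a$, $L'$ and $\lambda$, and not on $c$. By \eqref{second},
$$
\frac{d^2}{ds^2}E(c_s)\le\int_0^\lambda(\phi'^2+\alpha^2\phi^2)\,dt+O(|s|)=\alpha\coth(\alpha\lambda)+O(|s|).
$$
Using $c_{\pm s}$ as competitors, we find
$$
f_\lambda(\exp_x(se))+f_\lambda(\exp_x(-se))-2f_\lambda(x)\le\alpha\coth(\alpha\lambda)s^2+O(|s|^3)+2\eps .
$$
Let $\eps\to0$, then $s\to0$, and finally $L'\to L$.
\end{proof}

The second proposition is the main step.

\begin{proposition}\label{riccati}
Let $g:M\to\R$ be $L$-Lipschitz, with $D^2g\le\Lambda$. Suppose that the solution of
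$$
H'=H^2+b^2L^2,\qquad H(0)=\Lambda,
$$
is finite on $[0,\mu]$. Then $D^2g^\mu\le H(\mu)$.
\end{proposition}

\begin{proof}
Take $L<L'<L''$, with $L''$ so close to $L$ that the solution of $\widetilde H'=\widetilde H^2+\beta^2$, $\widetilde H(0)=\Lambda$, is finite on $[0,\mu]$, where $\beta=bL''$. It is enough to prove that $D^2g^\mu\le\widetilde H(\mu)$, because $\widetilde H(\mu)\to H(\mu)$ as $L''\to L$.

Let $r_0,h_0$ be as in Lemma \ref{ruled}, and choose an integer $N$ with $h=\mu/N\le h_0$. All the functions $g^t$ are $L$-Lipschitz. By the semigroup law and induction, it suffices to show the following for $0\le t_0\le\mu-h$:
\begin{equation}\label{step}
u\text{ is $L$-Lipschitz and }D^2u\le\widetilde H(t_0)\quad\Longrightarrow\quad D^2u^h\le\widetilde H(t_0+h).
\end{equation}

Let $\sigma:[0,1]\to M$ be a geodesic of length at most $r_0/2$, and let $\eps>0$. Lemma \ref{basic}(2), applied to $-u$, gives paths $c_0,c_1:[0,h]\to M$ of speed at most $L'$ such that
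$$
c_i(0)=\sigma(i),\qquad u(c_i(h))-E(c_i)\ge u^h(\sigma(i))-\eps\qquad(i=0,1).
$$
Let $c(s,t)$ be the ruled surface of Lemma \ref{ruled}, with $S=\partial_sc$ and $J=\partial_tc$. The speed $r(t)=|S(s,t)|$ does not depend on $s$, and $(r^2)'=2\langle J',S\rangle$ for every $s$.

Put $\eta(t)=\widetilde H(t_0+h-t)$, so that $\eta'=-\eta^2-\beta^2$. Completing the square, and then using \eqref{second} and $|J|\le L''$, we get
$$
\frac d{dt}(\eta r^2)=-\eta^2|S|^2+2\eta\langle J',S\rangle-\beta^2r^2\le|J'|^2-\beta^2r^2\le\partial_s^2\,\tfrac12|J|^2 .
$$
Integration over $[0,h]$ yields
\begin{equation}\label{energy}
\frac{d^2}{ds^2}E(c(s,\cdot))\ge\widetilde H(t_0)\,r(h)^2-\widetilde H(t_0+h)\,r(0)^2 .
\end{equation}
Consider the action $\mathcal A(s)=u(c(s,h))-E(c(s,\cdot))$. The curve $c(\cdot,h)$ is a geodesic of speed $r(h)$, and $D^2u\le\widetilde H(t_0)$. Together with \eqref{energy}, this shows that
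$$
s\mapsto\mathcal A(s)-\tfrac12\widetilde H(t_0+h)|\dot\sigma|^2s^2
$$
is concave. Now $\mathcal A(s)\le u^h(\sigma(s))$ for all $s$, with equality up to $\eps$ at $s=0$ and $s=1$. Therefore
$$
u^h(\sigma(0))+u^h(\sigma(1))-2u^h(\sigma(\tfrac12))\le\tfrac14\widetilde H(t_0+h)|\dot\sigma|^2+2\eps .
$$
As $\eps$ and the short geodesic $\sigma$ are arbitrary, \eqref{step} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $g=f_\lambda$. By Lemma \ref{basic}(1), $g^\mu=-(-g)_\mu$ is $L$-Lipschitz, and Proposition \ref{concave} applied to $-g$ gives
\begin{equation}\label{lower}
D^2g^\mu\ge-aL\coth(aL\mu)\qquad\text{for every }\mu>0 .
\end{equation}
The same proposition gives $D^2g\le\Lambda:=aL\coth(aL\lambda)$. By \eqref{mustar}, the solution of the equation in Proposition \ref{riccati} is $H(t)=bL\cot(bL(\mu_*-t))$, for $0\le t<\mu_*$. This proves \eqref{bounds}. The statements about the gradient follow from Theorem \ref{C11}, and the last assertion is in Lemma \ref{basic}(1).
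\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $d$ is a length metric, for each $\omega>0$ the uniformly continuous function $f$ satisfies \eqref{coarse} with some $\ell$. By Lemma \ref{basic}(1) and \eqref{order}, $0\le f-(f_\lambda)^\mu\le\omega+\lambda\ell^2/2$, which proves uniform convergence.

Fix one pair $(\omega,\ell)$, and let $L=\ell+\sqrt{2\omega/\lambda}$. Then $\delta:=(a^2+b^2)L^2\lambda^2/3$ tends to $0$ with $\lambda$. For $\mu\le\theta\lambda$, the inequality $t\coth t\le1+t^2/3$ and \eqref{near} give
$$
aL\coth(aL\mu)\le\frac{1+\delta}\mu,\qquad\mu_*-\mu\ge(\lambda-\mu)\Big(1-\frac\delta{1-\theta}\Big).
$$
The upper bound in \eqref{bounds} is at most $1/(\mu_*-\mu)$, so the estimates hold for small $\lambda$. Finally, convolutions do not increase Lipschitz constants, and these constants are lower semicontinuous under pointwise limits.
\end{proof}

To recover \cite[Theorem 1.1]{AF} in its original form, apply the corollary with $\theta=1/2$ and some $q'\in(1,q)$. It gives $-q'/\mu\le D^2(f_\lambda)^\mu\le q'/\mu$. If the injectivity and convexity radii are positive, Hessian comparison gives $D^2\frac12d(\cdot,x_0)^2\ge q'/q$ on balls $B(x_0,R)$ of a fixed radius. Hence $\frac q{2\mu}d(\cdot,x_0)^2\pm(f_\lambda)^\mu$ are convex on these balls, which is the uniform local semiconvexity and semiconcavity asserted there.

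\section{When is every $\mu<\lambda$ allowed?}\label{sec:whole}

In this section $M$ is complete and finite dimensional, with no assumption on its curvature. The following lemma is our tool for detecting singularities, both here and in the next section. For compact $M$, semiconcave $g$ and $g^\mu\in C^{1,1}$ it is a form of a theorem of Arnaud \cite{Arnaud}; see \cite[Section 3.1]{CCH}. Homotopies built from maximizers are used in \cite{CCF}, and a related degree argument appears in \cite{OAI}.

\begin{lemma}\label{continuation}
Let $g:M\to\R$ be Lipschitz, and suppose that $g^\mu$ is everywhere differentiable. Let $G$ be a $C^2$ function near a point $z$, with $G\ge g$ and $G(z)=g(z)$. Put $v=-\nabla G(z)$ and $\gamma(t)=\exp_z(tv)$. Then
\begin{equation}\label{calibrated}
g^t(\gamma(t))=g(z)-\frac t2|v|^2\qquad\text{for }0<t\le\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\Lip(g)$. Take a small convex ball around $z$. For small $t$, the function $G-d(\cdot,\gamma(t))^2/2t$ is concave on this ball and has a critical point at $z$. The maximizers for $g^t(\gamma(t))$ are within distance $tL$ of $\gamma(t)$, so they lie in the ball. Hence $z$ is a maximizer, and \eqref{calibrated} holds for some $t=t_0\in(0,\mu)$.

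For every $x\in M$ there is $W\in T_xM$ with $g^\mu(x)=g(\exp_xW)-|W|^2/2\mu$. Any such $W$ belongs to $\Omega_x$ and has $|W|\le\mu L$. By the first variation formula it equals $\mu\nabla g^\mu(x)$. So $W=W(x)$ is unique, and it is continuous in $x$ because it is bounded and has closed graph. The maps $x\mapsto\exp_x(sW(x))$, $0\le s\le1$, move points by at most $\mu L$. They thus form a proper homotopy starting at the identity. Each of them has degree one modulo $2$, and is therefore onto.

It follows that, for some $x$, the geodesic $\xi(t)=\exp_x((1-t/\mu)W(x))$, $0\le t\le\mu$, satisfies $\xi(t_0)=\gamma(t_0)$. Let $c$ be equal to $\gamma$ on $[0,t_0]$ and to $\xi$ on $[t_0,\mu]$. Then
\begin{align*}
g^\mu(x)=g(\xi(0))-E(\xi)&\le g^{t_0}(\gamma(t_0))-E(\xi|_{[t_0,\mu]})\\
&=g(z)-E(c)\le g(z)-\frac{d(z,x)^2}{2\mu}\le g^\mu(x).
\end{align*}
Equality holds throughout. So $c$ minimizes energy, is a geodesic, and coincides with $\gamma$. This proves \eqref{calibrated} for $t=\mu$. For $t<\mu$, the semigroup law gives $g^t(\gamma(t))\le g^\mu(\gamma(\mu))+(\mu-t)|v|^2/2$. This is one inequality in \eqref{calibrated}, and the other is trivial.
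\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
$(2)\implies(1)$ is clear.

\medskip\noindent$(1)\implies(3)$. Let $V_0,V_1\in\Omega_z$, $y_i=\exp_zV_i$, and $V=(1-\tau)V_0+\tau V_1$ with $0\le\tau\le1$. For $N>0$ put
$$
g_i=\tfrac12\big(d(\cdot,y_i)^2-|V_i|^2\big),\qquad g=\min\{N,g_0,g_1\}.
$$
Then $g$ is the inf convolution, with parameter $1$, of the bounded function equal to $-|V_i|^2/2$ at $y_i$ and to $N$ elsewhere. By \eqref{order} it is also that of the bounded Lipschitz function $g^1$. So (1) says that $g^\mu$ is differentiable for all $\mu<1$.

For small $\eps>0$ the function $G_i=d(\cdot,\exp_z(\eps V_i))^2/2\eps-\eps|V_i|^2/2$ is smooth near $z$. It satisfies $G_i\ge g_i$ by \eqref{triangle}, $G_i(z)=0=g(z)$, and $\nabla G_i(z)=-V_i$. Lemma \ref{continuation} with $G=(1-\tau)G_0+\tau G_1$ gives, for all $z'\in M$ and $\mu<1$,
$$
g(z')\le\frac{d(z',\exp_z(\mu V))^2}{2\mu}-\frac\mu2|V|^2 .
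$$
Letting $\mu\to1$ and $N\to\infty$, we obtain
$$
\min_{i=0,1}\big\{d(z',y_i)^2-|V_i|^2\big\}\le d(z',\exp_zV)^2-|V|^2 .
$$
For $z'=z$ this says that $V\in\Omega_z$. For general $z'$ it is the required quasiconcavity.

\medskip\noindent$(3)\implies(2)$. As observed in \cite{Loeper}, (3) forces $K\ge0$. Indeed, for orthonormal $e_1,e_2\in T_zM$,
$$
d(\exp_z(\eps e_2),\exp_z(\pm\eps e_1))^2=2\eps^2-\tfrac13K(e_1,e_2)\eps^4+O(\eps^5),
$$
and it suffices to apply (3) with $z'=\exp_z(\eps e_2)$ at the midpoint $0$ of $\pm\eps e_1$. By Toponogov's theorem \cite{CE}, we therefore have
\begin{equation}\label{hinge}
d(\exp_pV,\exp_pw)\le|V-w|\qquad(p\in M,\ V\in\Omega_p,\ w\in T_pM).
\end{equation}
In particular $D^2\frac12d(\cdot,y)^2\le1$ for every $y$. Writing $g=f_\lambda$, we deduce that $D^2g^\mu\ge-1/\mu$.

For the upper bound we use the standard consequence of Loeper's principle that every supergradient of $g$ comes from a global support. We include the proof. By \eqref{order} we may replace $f$ with $g^\lambda$, and so assume that $f$ is Lipschitz. Then each set
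$$
\Sigma_p=\{V\in\Omega_p:\ g(p)=f(\exp_pV)+|V|^2/2\lambda\}
$$
is nonempty and compact. These sets are uniformly bounded, and their union is closed in $TM$. Fix $x\in M$ and a maximizer $z$ for $g^\mu(x)$, and write $x=\exp_z(\mu v)$ with $\mu v\in\Omega_z$.

We claim that $\lambda v$ lies in the convex hull of $\Sigma_z$. Let $e\in T_zM$ be a unit vector, $z_s=\exp_z(se)$ for $s>0$, and $V_s\in\Sigma_{z_s}$. Use \eqref{hinge} at $z_s$ for the first inequality below, and the maximality of $z$ and \eqref{hinge} at $z$ for the second:
$$
-\frac s\lambda\langle V_s,\dot z_s\rangle-\frac{s^2}{2\lambda}\le g(z_s)-g(z)\le-s\langle v,e\rangle+\frac{s^2}{2\mu}.
$$
A limit point $V$ of $V_s$ as $s\to0$ belongs to $\Sigma_z$ and satisfies $\langle V,e\rangle\ge\langle\lambda v,e\rangle$. As $e$ is arbitrary, the claim follows by separation.

Every $V\in\Sigma_z$ satisfies
$$
g(z')\le g(z)+\frac{d(z',\exp_zV)^2-|V|^2}{2\lambda}\qquad\text{for all }z'\in M.
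$$
By (3) and the claim, so does $V=\lambda v$. In other words, $g\le m+d(\cdot,y)^2/2\lambda$, where $y=\exp_z(\lambda v)$ and $m=g(z)-\lambda|v|^2/2$. By \eqref{triangle},
$$
g^\mu\le m+\frac{d(\cdot,y)^2}{2(\lambda-\mu)}.
$$
Equality holds at $x$, because $g^\mu(x)=m+(\lambda-\mu)|v|^2/2$ and $d(x,y)\le(\lambda-\mu)|v|$. Thus $g^\mu$ is an infimum of functions with Hessian at most $1/(\lambda-\mu)$, and it satisfies the same bound. Theorem \ref{C11} completes the proof.
\end{proof}

\section{Counterexamples}\label{sec:examples}

For a nonempty closed set $Y\subset M$, a direct computation shows that
\begin{equation}\label{huber}
f=\min\Big\{\frac{\lambda L^2}2,\ L\dist(\cdot,Y)\Big\}\quad\Longrightarrow\quad
f_\lambda=\min\Big\{\frac{\lambda L^2}2,\ \frac{\dist(\cdot,Y)^2}{2\lambda}\Big\}.
\end{equation}
We begin with a simple example, in which the Euclidean range fails for one function at all small scales.

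\begin{example}\label{hyp}
In the hyperbolic plane choose points $z_n$, $n\ge1$, at mutual distances at least $10$. Let $y_n^\pm$ be the ends of a segment of length $2/n$ with midpoint $z_n$. Put $Y=\{y_n^\pm:n\geq1\}$ and $f=\min\{1,\dist(\cdot,Y)\}$. Let $\lambda\le1$ and $n>1/\lambda$. Near $z_n$, the function $f_\lambda$ is the minimum of the two functions $d(\cdot,y_n^\pm)^2/2\lambda$, whose average $G$ has a critical point at $z_n$.

If $(f_\lambda)^\mu$ is everywhere differentiable, Lemma \ref{continuation} shows that $z_n$ maximizes $f_\lambda-d(\cdot,z_n)^2/2\mu$. Along the perpendicular bisector of $y_n^\pm$, the second derivative of this function at $z_n$ is $\coth(1/n)/n\lambda-1/\mu$. Hence $(f_\lambda)^\mu$ has a point of nondifferentiability whenever $\lambda n\tanh(1/n)<\mu<\lambda$.
\end{example}

To reach the threshold $\mu_*$, we construct surfaces in which the geodesic used by the inf convolution sees curvature close to $-a^2$, while a nearby geodesic used by the sup convolution sees curvature close to $b^2$.

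\begin{proof}[Proof of Theorem \ref{sharp}]
It is enough to work with surfaces. Indeed, one may multiply $M$ by a Hilbert space and let $f$ be independent of the new variable. Put $\Lambda=aL\coth(aL\lambda)$ and $\beta=bL$.

\medskip\noindent{\bf I.} \emph{The lower bound in \eqref{bounds}.} Let $\mu<\mu_*$, so that $\mu<\lambda$. Let $M$ be the simply connected surface of curvature $-a^2$, let $\rho=d(\cdot,z)$ for some point $z$, and take $Y=\{\rho\ge\lambda L\}$ in \eqref{huber}. Then $f_\lambda=(\lambda L-\rho)_+^2/2\lambda$. If $\rho(x)\le\mu L$, the function
$$
r\mapsto\frac{(\lambda L-r)_+^2}{2\lambda}-\frac{(r-\rho(x))^2}{2\mu}
$$
is concave on $[0,\infty)$ and has nonpositive derivative at $0$. So $(f_\lambda)^\mu=\lambda L^2/2-\rho^2/2\mu$ on $\{\rho\le\mu L\}$. The Hessian of this function has the eigenvalue $-a\rho\coth(a\rho)/\mu$, which tends to $-aL\coth(aL\mu)$ as $\rho\to\mu L$.

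\medskip\noindent{\bf II.} \emph{A sequence of surfaces.} Fix $T\in(0,\mu]$, to be chosen in Step IV. For each large integer $n$ we define a surface $M_n$; the dependence of the auxiliary objects on $n$ is not displayed. Choose $\kappa\in(-a^2,b^2)$ with $|\kappa|<1/n$. If $a=b=0$, take $\kappa=0$; then $\psi$ below vanishes, and $M_n$ is the Euclidean plane. Let $X$ be the complete simply connected surface of curvature $\kappa$, and let $z\in X$. Take $v_1,v_2\in T_zX$ of length $(1-\frac1n)L$, forming an angle $\pi-\frac1n$, and put
$$
v_0=\big(1-\tfrac1n\big)v_1+\tfrac1nv_2,\qquad\gamma_j(t)=\exp_z(tv_j).
$$
We consider $\gamma_1,\gamma_2$ on $[0,\lambda]$ and $\gamma_0$ on $[0,T]$, and write $y_i=\gamma_i(\lambda)$ for $i=1,2$. For large $n$ these three segments lie in an open ball about $z$ of radius less than $\pi/(4\sqrt{|\kappa|})$, and they meet only at $z$.

For $j=0,1$ let $\rho_j$ be the signed distance to the complete geodesic containing $\gamma_j$, which is smooth in that ball. Choose smooth functions $k_0,k_1:X\to[0,1]$ with disjoint compact supports in the ball, such that $k_j(\gamma_j(t))=1$ for $t\ge1/n$, and such that the support of $k_j$ misses the other two segments. For $\delta>0$ let
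$$
\chi(r)=\delta\big(\sqrt{\delta^2+r^2}-\delta\big).
$$
Then $0\le\chi(r)\le\delta|r|$, $|\chi'|\le\delta$, $0<\chi''\le1$, $\chi'(0)=0$ and $\chi''(0)=1$. Put
$$
\psi=A_1k_1\chi(\rho_1)-A_0k_0\chi(\rho_0),
$$
where $A_1=(1-\frac1n)(a^2+\kappa)$ and $A_0=(1-\frac1n)(b^2-\kappa)$. Let $M_n$ be $X$ with its metric multiplied by $e^{2\psi}$. Since $\psi$ has compact support, $M_n$ is complete and has positive injectivity and convexity radii. As $\delta\to0$ with $n$ fixed, its curvature is
$$
K=e^{-2\psi}(\kappa-\Delta\psi)=\kappa-A_1k_1\chi''(\rho_1)+A_0k_0\chi''(\rho_0)+O(\delta),
$$
uniformly on $X$. If $a+b>0$, then $[\kappa-A_1,\kappa+A_0]\subset(-a^2,b^2)$. So $-a^2\le K\le b^2$ for small $\delta$.

Both $\psi$ and $d\psi$ vanish on the three segments. These are therefore geodesics of $M_n$, with the same parametrization, and
\begin{equation}\label{curv}
K=\kappa+A_0k_0\ \text{ on }\gamma_0,\qquad K=\kappa-A_1k_1\ \text{ on }\gamma_1,\qquad K=\kappa\ \text{ on }\gamma_2 .
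\end{equation}

For small $\delta$ and $i=1,2$, the segment $\gamma_i$ is the only shortest path in $M_n$ from $z$ to $y_i$. To see this, note that $\psi\ge0$ outside the support of $k_0$, so a path that avoids this support is at least as long in $M_n$ as in $X$. A path that meets it is longer than $\gamma_i$ in $X$ by an amount bounded below independently of $\delta$, while $\psi=O(\delta)$. We fix such a $\delta$. Since $K\le\kappa$ along $\gamma_i$, this segment has no conjugate points. Hence $g_i=d(\cdot,y_i)^2/2\lambda$ is smooth near $z$ in $M_n$. We have $\nabla g_i(z)=-v_i$ and, by Sturm comparison, $D^2g_i(z)\ge0$.

\medskip\noindent{\bf III.} \emph{The second variation.} On $M_n$ define $f$ by \eqref{huber} with $Y=\{y_1,y_2\}$, and put $g=f_\lambda$. Since $g_1(z)=g_2(z)<\lambda L^2/2$, we have $g=\min\{g_1,g_2\}$ near $z$. The function $G=(1-\frac1n)g_1+\frac1ng_2$ touches $g$ from above at $z$, and $\nabla G(z)=-v_0$. Near $z$, the set $\{g_1=g_2\}$ is a smooth curve $\zeta$ on which $g=G$. We parametrize it so that $\zeta(0)=z$ and $w=\dot\zeta(0)$ is a unit vector; note that $w\perp v_1-v_2$.

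Suppose that $g^\mu$ is everywhere differentiable. Let $\phi$ be a smooth function on $[0,T]$, and let $W$ be the parallel field along $\gamma_0$ with $W(0)=w$. Choose a smooth variation $c_s$ of $\gamma_0$, with variation field $\phi W$, such that
$$
c_s(0)=\zeta(s\phi(0)),\qquad c_s(T)=\exp_{\gamma_0(T)}\big(s\phi(T)W(T)\big).
$$
The smooth function $\mathcal A(s)=G(c_s(0))-E(c_s)$ satisfies $\mathcal A(s)\le g^T(c_s(T))$. By Lemma \ref{continuation}, equality holds at $s=0$. In the second variation formula, the two terms containing the acceleration of $\zeta$ cancel, because $\nabla G(z)=-\dot\gamma_0(0)$. What remains is
$$
\mathcal A''(0)=Q_n(\phi):=D^2G(z)(w,w)\,\phi(0)^2-\int_0^T\big(\phi'^2-K(\gamma_0(t))\,|v_0\wedge w|^2\phi^2\big)\,dt .
$$
Consequently,
\begin{equation}\label{test}
Q_n(\phi)\le0\ \text{ if }\phi(T)=0,\qquad Q_n(\phi)\le C\phi(T)^2\ \text{ if }D^2g^T\le C .
\end{equation}

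We now pass to the limit in $Q_n$. As $n\to\infty$, we have $|v_0|\to L$ and $\langle v_0,w\rangle=\langle v_1,w\rangle\to0$. By \eqref{curv}, $K(\gamma_0(t))\to b^2$ and $K(\gamma_1(t))\to-a^2$ boundedly, for every $t>0$. The eigenvalues of $D^2g_1(z)$ are $1/\lambda$, in the direction of $v_1$, and $j'(\lambda)/j(\lambda)$, in the orthogonal direction, where
$$
j''+|v_1|^2K(\gamma_1(\lambda-t))\,j=0,\qquad j(0)=0,\quad j'(0)=1 .
$$
Hence $D^2g_1(z)(w,w)\to\Lambda$. Since $D^2g_2(z)\ge0$, it follows that
\begin{equation}\label{limit}
\liminf_{n\to\infty}Q_n(\phi)\ge Q(\phi):=\Lambda\phi(0)^2-\int_0^T(\phi'^2-\beta^2\phi^2)\,dt .
\end{equation}

\medskip\noindent{\bf IV.} \emph{Conclusion.} Let first $\mu>\mu_*$. As $\beta\mu_*<\pi/2$, we can choose $T\in(\mu_*,\mu]$ with $\beta T<\pi$. For $\phi(t)=\sin(\beta(T-t))/\beta$, integration by parts and \eqref{mustar} give
$$
Q(\phi)=\big(\beta\cot(\beta\mu_*)-\beta\cot(\beta T)\big)\phi(0)^2>0 .
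$$
Since $\phi(T)=0$, \eqref{test} and \eqref{limit} show that $g^\mu$ cannot be everywhere differentiable on $M_n$ for large $n$. This proves (1).

Now let $\mu\le\mu_*$ and $T=\mu$, and suppose that $D^2(f_\lambda)^\mu\le C$ for all the pairs in the statement. By \eqref{lower} and Theorem \ref{C11} these functions are differentiable. So $Q(\phi)\le C\phi(\mu)^2$ for every smooth $\phi$. Put $\phi_0(t)=\sin(\beta(\mu_*-t))/\beta$. Then $\phi_0'(0)=-\Lambda\phi_0(0)$, and the bilinear form associated with $Q$ satisfies
$$
Q(\phi_0,\phi)=-\phi_0'(\mu)\,\phi(\mu).
$$
If $\mu<\mu_*$, taking $\phi=\phi_0$ gives $C\ge\beta\cot(\beta(\mu_*-\mu))$. Together with Step I this proves (3). If $\mu=\mu_*$, then $Q(\phi_0+\eps)=2\eps+O(\eps^2)$, which exceeds $C\eps^2$ for small $\eps>0$. This contradiction proves (2).
\end{proof}

\end{document}
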